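\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\B}{\mathbb B}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\HH}{\mathbb H}
\newcommand{\cV}{\mathcal V}
\newcommand{\cK}{\mathcal K}
\newcommand{\II}{\mathrm{II}}
\newcommand{\p}{\partial}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Span}{\operatorname{Span}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\numberwithin{equation}{section}

\title{Rigidity without boundary regularity for proper holomorphic ball maps with degenerate Gauss map}
\author{Claude}
\date{Autonomous unpublished manuscript}

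\begin{document}
\maketitle

\begin{abstract}
Let $2\le n\le N\le\infty$. We prove that a proper holomorphic map $F:\B^n\to\B^N$ has degenerate Gauss map if and only if it is equivalent to a Veronese map $V_m\oplus0$. No boundary regularity is assumed, not even continuity. This removes the $C^{N-n+1}$ hypothesis from a recent theorem of Hu, Yin and Yuan. For finite $N$ the result is local: it suffices that $\|F\|$ tend to $1$ along an open piece of the sphere. We also show that, for finite $N$, a proper map whose image is ruled by lines is rational.
\end{abstract}

\section{Introduction}

The Gauss map of an immersion sends each point to its tangent space. For a holomorphic map $F$ from a domain in $\C^n$ to $\C^N$, it is given at the points where $F$ has rank $n$ by
\[
\gamma_F(z)=\im DF_z\in\operatorname{Gr}(n,\C^N).
\]
We call it \emph{degenerate} if $d\gamma_F$ has complex rank less than $n$ at all these points. Locally there are many examples, such as cones, cylinders and the surfaces formed by the tangent lines of a curve. In each of them the general fiber of the Gauss map is a piece of a linear space. We refer to Griffiths--Harris \cite{GH79} and Akivis--Goldberg \cite{AG04} for the general theory.

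Maps that send a sphere into a sphere are far more constrained. If such a map is $C^1$ up to the sphere, with boundary values $f$, then $\gamma_F$ extends to the sphere, and its restriction $\gamma_f$ is the \emph{CR Gauss map}. Cheng--Ji--Liu \cite{CJL13} asked whether a spherical CR submanifold of a sphere with degenerate CR Gauss map must be linear. Yin--Yuan--Zhang \cite{YYZ} proved linearity for $C^3$ maps of geometric rank at most $n-2$ under further conditions. In general there are nonlinear examples, namely the Veronese maps
\[
V_m(z)=\Bigl(\sqrt{\tfrac{m!}{\alpha!}}\,z^\alpha\Bigr)_{|\alpha|=m},\qquad \|V_m(z)\|=\|z\|^m,
\]
whose images are cones. Solving a problem of Huang, Hu--Yin--Yuan \cite{HYY} recently showed that, up to automorphisms and zero components, there are no others among the proper maps $\B^n\to\B^N$, $2\le n<N<\infty$, of class $C^{N-n+1}$ on the closed ball.

Their proof is algebraic and starts from Forstneri\v c's rationality theorem \cite{Fo89}. That theorem needs some smoothness, since Dor \cite{Do90} constructed nonrational proper maps already for $N=n+1$. The Gauss map, however, is defined inside the ball for every proper map. We show that the classification holds in this generality.

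We allow $N=\infty$, with $\C^\infty=\ell^2$. A holomorphic map $F:\B^n\to\B^N$ is called \emph{proper} if $\|F(z)\|\to1$ as $\|z\|\to1$; for finite $N$ this is the usual notion. Such a map has generic rank $n$ (Lemma~\ref{lem:max}). The maps $\tau\circ F\circ\sigma$, with $\sigma\in\operatorname{Aut}(\B^n)$ and $\tau\in\operatorname{Aut}(\B^N)$, are called \emph{equivalent} to $F$.

\begin{theorem}\label{thm:main}
Let $2\le n\le N\le\infty$, and let $F:\B^n\to\B^N$ be a proper holomorphic map. The Gauss map of $F$ is degenerate if and only if $F$ is equivalent to $V_m\oplus0$ for some integer $m\ge1$ with $\binom{n+m-1}{m}\le N$.
\end{theorem}

When $N$ is finite, properness near a single boundary point is enough.

\begin{theorem}\label{thm:local}
Let $2\le n\le N<\infty$. Let $U\subset\C^n$ be an open set meeting $\p\B^n$, with $U\cap\B^n$ connected. Suppose that $F:U\cap\B^n\to\B^N$ is holomorphic, has degenerate Gauss map, and satisfies $\|F(z)\|\to1$ as $z$ tends to any point of $U\cap\p\B^n$. Then $F$ is the restriction of a map equivalent to $V_m\oplus0$ for some $m\ge1$.
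\end{theorem}

In terms of the CR Gauss map, these theorems give the following.

\begin{corollary}\label{cor:CR}
Let $2\le n\le N<\infty$, let $\Sigma\subset\p\B^n$ be open and connected, and let $f:\Sigma\to\p\B^N$ be a nonconstant CR map. Assume one of the following.
\begin{enumerate}
\item[(a)] The map $f$ is $C^2$, and $d\gamma_f$ has real rank less than $2n-1$ on a set of positive measure.
\item[(b)] The map $f$ is $C^1$, $\Sigma=\p\B^n$, and the image of $\gamma_f$ has zero $(2n-1)$-dimensional Hausdorff measure.
\end{enumerate}
Then $f$ is the restriction of a map equivalent to $V_m\oplus0$ for some $m\ge1$.
\end{corollary}

Either part contains the main theorem of \cite{HYY}. The smoothness assumed is just what is used to define $d\gamma_f$ in (a) and $\gamma_f$ in (b). For $C^2$ maps, the condition on the image in (b) says that $d\gamma_f$ is nowhere injective.

The step that replaces boundary regularity uses only that the image contains a family of lines. By a \emph{ruled chart} we mean a map
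\begin{equation}\label{eq:chart}
\Phi(s,t)=a(s)+t\,b(s),\qquad t\in\C,
\end{equation}
which is an immersion at the origin, where $a$ and $b$ are $\C^N$-valued and holomorphic near $0\in\C^{n-1}$. We say that $F$ has \emph{ruled image} if $F=\Phi\circ\chi$ near some point $z^0$, where $\Phi$ is a ruled chart and $\chi$ is a local biholomorphism with $\chi(z^0)=0$.

\begin{theorem}\label{thm:ruled}
Let $2\le n\le N<\infty$. Every proper holomorphic map $\B^n\to\B^N$ with ruled image is rational.
\end{theorem}

Three examples show the role of the hypotheses that remain. First, finite Blaschke products show that Theorem~\ref{thm:main} fails for $n=1$. Second, properness cannot be weakened to $\|F\|=1$ almost everywhere on the sphere. Indeed, nonconstant inner functions exist on $\B^n$ \cite{Ak82,Lo82}, and composing one with automorphisms gives inner functions $u_1,\dots,u_n$ with independent differentials at $0$. The map $n^{-1/2}(u_1,\dots,u_n):\B^n\to\B^n$ has constant Gauss map and is not an automorphism. Third, Theorem~\ref{thm:local} fails for $N=\infty$, even if only one boundary point is omitted. In the Siegel model $\HH^n=\{(z_1,z'):\Im z_1>\|z'\|^2\}$ of the ball, consider
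\[
G(z)=e^{iz_1}\Bigl(\frac{(\sqrt2\,z')^\alpha}{\sqrt{\alpha!}}\Bigr)_{|\alpha|\ge0},
\qquad \|G(z)\|=e^{\|z'\|^2-\Im z_1}.
\]
This entire map sends $\HH^n$ into $\B^\infty$ and $\p\HH^n$ into $\p\B^\infty$. Its Gauss map is independent of $z_1$. It is periodic, so it is not equivalent to a Veronese map.

For $N=n$ the Gauss map is constant, and Theorem~\ref{thm:main} becomes Alexander's theorem \cite{Al77} that proper self-maps of the ball are automorphisms. For $n<N<n(n+1)/2$ it shows that every proper map with degenerate Gauss map is equivalent to the linear embedding. In this range \cite{HYY} obtains linearity for $C^3$ maps, using \cite{HJX05}.

The proof has three steps and does not use the classification in \cite{HYY}. In Section~\ref{sec:regularity} we prolong the lines in the image beyond the target sphere and deduce that $F$ extends holomorphically across some boundary point. In Section~\ref{sec:vertex} a local computation near that point shows that all projective tangent spaces of the image pass through a common vertex. In Section~\ref{sec:classification} the vertex yields a one-parameter group of symmetries of $F$, and properness then determines $F$.

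\section{From Gauss degeneracy to boundary regularity}\label{sec:regularity}

\subsection{Preliminaries and the rulings}

Throughout, $2\le n\le N\le\infty$. On $\cV=\C\oplus\C^N$ we use the Hermitian form
\[
h(Y,Y')=-Y_0\overline{Y'_0}+\sum_{j\ge1}Y_j\overline{Y'_j}.
\]
The map $w\mapsto[1:w]$ identifies $\B^N$ with the negative lines in $\cV$ and $\p\B^N$ with the null lines. Automorphisms of $\B^N$ are induced by the bounded invertible operators preserving $h$. These operators act transitively on negative lines, on null lines, and on positive lines. The orthogonal complement of a negative vector is positive definite.

At a point where $F$ has rank $n$, a vector $v$ lies in $\ker d\gamma_F$ exactly when
\begin{equation}\label{eq:kernel}
D^2F(v,\xi)\in\im DF\qquad\text{for all }\xi\in\C^n.
\end{equation}
Hence degeneracy means the vanishing of all $n\times n$ minors of the linear map
\begin{equation}\label{eq:minors}
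v\longmapsto\bigl(\p_v\p_kF\wedge\p_1F\wedge\dots\wedge\p_nF\bigr)_{1\le k\le n}.
\end{equation}
These minors are holomorphic, so degeneracy spreads from an open subset to the whole domain. For any holomorphic lift $P$ of $[1:F]$ to $\cV\setminus\{0\}$, condition \eqref{eq:kernel} reads $D^2P(v,\xi)\in\C P+\im DP$. Thus degeneracy is preserved by equivalence.

We use two known extension theorems. The first is a special case of the main theorem of \cite{DP03}; for strictly pseudoconvex hypersurfaces it goes back to \cite{PT90}.

\begin{theorem}[Pinchuk--Tsyganov, Diederich--Pinchuk]\label{thm:DP}
A continuous CR map between two real-analytic strictly pseudoconvex hypersurfaces in open subsets of $\C^n$, $n\ge2$, extends holomorphically to a neighborhood of the source hypersurface.
\end{theorem}

\begin{theorem}[Forstneri\v c {\cite[Theorem 1.4]{Fo89}}, Cima--Suffridge \cite{CS90}]\label{thm:Fo}
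Let $2\le n\le N<\infty$. A nonconstant holomorphic germ at a point of $\p\B^n$ which sends $\p\B^n$ into $\p\B^N$ is the germ of a rational proper map $\B^n\to\B^N$, holomorphic near $\overline{\B^n}$.
\end{theorem}

The next lemma is standard for smooth maps; compare \cite[Lemma 2.4]{HYY}.

\begin{lemma}\label{lem:immersion}
Let $F$ be a holomorphic map into $\B^N$, defined on the inner side of an open set $\Sigma\subset\p\B^n$. Suppose that $F$ is $C^1$ up to $\Sigma$ and $F(\Sigma)\subset\p\B^N$. Then there is a continuous function $\lambda>0$ on $\Sigma$ such that, at each $z\in\Sigma$,
\[
\langle DF\xi,F\rangle=\lambda\langle\xi,z\rangle\quad(\xi\in\C^n),\qquad
\langle DF\xi,DF\eta\rangle=\lambda\langle\xi,\eta\rangle\quad(\xi,\eta\perp z).
\]
In particular, $DF_z$ is injective.
\end{lemma}

\begin{proof}
The complex linear map $DF_z$ sends the real tangent space of one sphere into that of the other. This gives the first identity with $\lambda$ real. The Hopf lemma for $\|F\|^2-1$ gives $\lambda>0$.

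Let $f=F|_\Sigma$, and let $\theta$ and $\theta'$ be the standard contact forms of the spheres, so that $f^*\theta'=\lambda\theta$. As $f$ is $C^1$, we have $f^*d\theta'=d(\lambda\theta)$ in the sense of currents. Multiplying by the smooth form $\theta$ gives $\theta\wedge f^*d\theta'=\lambda\,\theta\wedge d\theta$, which is the second identity.
\end{proof}

We call a ruled chart \eqref{eq:chart} \emph{developable} if
\begin{equation}\label{eq:developable}
\p_jb\in\Span\{b,\p_1a,\dots,\p_{n-1}a\},\qquad 1\le j\le n-1.
\end{equation}
The span on the right is then the tangent space at every point $(s,t)$ where $\Phi$ is an immersion. The following classical fact \cite{GH79} is proved here in order to cover $N=\infty$.

\begin{lemma}\label{lem:rulings}
If $F$ has generic rank $n$ and degenerate Gauss map, then $F$ has ruled image, with a developable chart.
\end{lemma}

\begin{proof}
Near a point of rank $n$, a unitary change of target coordinates and a holomorphic change of source coordinates give $F(x)=(x,\phi(x))$. On a smaller open set, the spaces $\cK_x=\{v:D^2\phi_x(v,\cdot)=0\}$ form a holomorphic bundle of positive rank.

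Let $v,v'$ be sections of $\cK$ and let $\xi$ be constant. Differentiating $D^2\phi(v,v')=0$ along $\xi$ gives $D^3\phi(\xi,v,v')=0$. Differentiating $D^2\phi(v,\xi)=0$ along $v'$ then gives $D^2\phi(\p_{v'}v,\xi)=0$, so $\p_{v'}v\in\cK$. Hence $\cK$ is integrable and its leaves are open subsets of affine subspaces. On each leaf $D\phi$ is constant.

Choose a nonvanishing section $v$ of $\cK$ and a hypersurface $s\mapsto x(s)$ transverse to it. Then $\Phi(s,t)=F\bigl(x(s)+t\,v(x(s))\bigr)$ is affine in $t$, and its tangent space does not depend on $t$.
\end{proof}

\subsection{A continuation criterion}

For the rest of this section, fix $-1<c<1$ and put
\[
\Omega=\{z\in\B^n:\Re z_n>c\},\qquad \Sigma=\{z\in\p\B^n:\Re z_n>c\}.
\]
Let $F:\Omega\to\B^N$ be a holomorphic map such that
\begin{equation}\label{eq:localproper}
\|F(z)\|\to1\quad\text{as $z$ tends to any point of }\Sigma.
\end{equation}

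\begin{lemma}\label{lem:max}
Let $\Lambda$ be an irreducible closed analytic subset of $\Omega$ of positive dimension. Let $g$ be a bounded holomorphic function on $\Omega$ with $g|_\Lambda\not\equiv0$. Then there are points $z^j\in\Lambda$ converging to a point of $\Sigma$ such that $\inf_j|g(z^j)|>0$. In particular, $F$ has discrete fibers and generic rank $n$.
\end{lemma}

\begin{proof}
Take $z^0\in\Lambda$ with $g(z^0)\ne0$, and let $c<c'<\Re z^0_n$. For large $k$, the function
\[
\psi=\log|g|+k\Re z_n+\|z\|^2
\]
is less than $\psi(z^0)$ wherever $\Re z_n\le c'$. Choose a convergent sequence $z^j\in\Lambda$ with $\psi(z^0)\le\psi(z^j)\to\sup_\Lambda\psi$. Then $|g(z^j)|$ is bounded below and $\Re z^j_n>c'$. The limit is not in $\Omega$, since a strictly plurisubharmonic function has no local maximum on $\Lambda$. So it lies in $\Sigma$. The last assertion follows from the case $g=1$ and \eqref{eq:localproper}.
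\end{proof}

We now show that $F$ continues across the sphere as soon as its image does. The distance estimate in the proof follows the classical method of Henkin \cite{He73} and Pinchuk \cite{Pi74}. For related results in equal dimensions, see \cite{FR87} on localization and \cite{DP04} on extension of the graph. The additional difficulty here is that we do not know in advance that $F$ maps a full one-sided neighborhood into the continued manifold.

\begin{proposition}\label{prop:criterion}
Let $X\subset\C^N$ be a complex submanifold of dimension $n$ which meets $\p\B^N$ transversally at $q$. Suppose that $z^j\in\Omega$ converge to $p\in\Sigma$, that $F(z^j)\to q$, and that $F$ maps some neighborhood of each $z^j$ into $X$. Then $F$ extends to a biholomorphism from a neighborhood of $p$ in $\C^n$ onto a neighborhood of $q$ in $X$.
\end{proposition}

\begin{proof}
We may assume that $X$ is a graph over an open subset of its tangent space at $q$, and is the zero set of a holomorphic map on a neighborhood $O$ of $q$ in $\C^N$. Let $W$ be the union of those components of $F^{-1}(O)$ which $F$ maps into $X$. It is open and relatively closed in $F^{-1}(O)$. By the identity theorem, it contains $z^j$ for large $j$.

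\smallskip
\emph{Step 1: a distance estimate on $W$.}
Fix $c<c'<\Re p_n$. Choose a smooth function $\beta\ge0$ on $\C^n$ which vanishes near $p$ and equals $1$ where $\Re z_n\le c'$. For small $\eta>0$, the function $u=\|z\|^2-1-\eta\beta$ is negative and plurisubharmonic on $\B^n$. On $X\cap\B^N$ define
\[
v(w)=\max\bigl(\{-\eta\}\cup\{u(z):z\in W,\ F(z)=w\}\bigr).
\]
Points with $\Re z_n\le c'$ do not affect this maximum.

Fix $w^0\in X\cap\B^N$. Its preimages in $W\cap\{\Re z_n\ge c'\}$ form a compact set by \eqref{eq:localproper}, hence a finite set by Lemma~\ref{lem:max}. Since $\dim X=n$, these preimages have neighborhoods $U_1,\dots,U_k\subset W$ on which $F$ is a finite branched covering of a neighborhood of $w^0$ in $X$. For $w$ near $w^0$, all preimages of $w$ in $W\cap\{\Re z_n\ge c'\}$ lie in $\bigcup U_i$. Otherwise \eqref{eq:localproper} and the relative closedness of $W$ would give a further preimage of $w^0$. Thus, near $w^0$,
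\[
v=\max(-\eta,v_1,\dots,v_k),\qquad v_i(w)=\max\{u(z):z\in U_i,\ F(z)=w\}.
\]
Each $v_i$ is continuous, and is plurisubharmonic off the branch locus, hence everywhere. So $v$ is a negative continuous plurisubharmonic function on $X\cap\B^N$.

By transversality, $\|w\|^2-1$ is a defining function for $X\cap\B^N$ near $q$. The Hopf lemma gives $\kappa>0$ with $v(w)\le-\kappa(1-\|w\|^2)$ near $q$. Since $u\le v\circ F$ on $W$, there is $\delta>0$ such that $\kappa(1-\|F(z)\|^2)\le1-\|z\|^2$ on
\[
W_\delta=\{z\in W:\|z-p\|<\delta,\ \|F(z)-q\|<\delta\}.
\]
Write $\Omega_r=\{z\in\B^n:\|z-p\|<r\}$. We take $\delta<1$ so small that $\Omega_{2\delta}\subset\Omega$ and $O$ contains the closed $\delta$-ball about $q$.

For $z\in W_\delta$ and a unit vector $\xi$, the map $\zeta\mapsto F(z+\zeta(1-\|z\|)\xi)$ sends the unit disc into $\B^N$. Parseval's identity gives $\|F(z)\|^2+(1-\|z\|)^2\|DF_z\xi\|^2\le1$. Hence, with $K=\sqrt{2/\kappa}$,
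\begin{equation}\label{eq:gradient}
\|DF_z\|\le K(1-\|z\|)^{-1/2}\qquad(z\in W_\delta).
\end{equation}

\smallskip
\emph{Step 2: $W_\delta$ contains a one-sided neighborhood of $p$.}
Let $x,y\in\Omega_r$ with $r<1/3$, and put $d=\|x-y\|$. The polygonal path with vertices $x$, $(1-d)x$, $(1-d)y$, $y$ lies in $\Omega_{3r}$. The integral of $(1-\|z\|)^{-1/2}$ along it is at most $2\sqrt d+\sqrt d+2\sqrt d=5\sqrt d$.

Choose $\varepsilon<\delta/3$ with $5K\sqrt{2\varepsilon}<\delta/2$. Fix $j$ with $z^j\in W\cap\Omega_\varepsilon$ and $\|F(z^j)-q\|<\delta/2$. Follow the above path from $z^j$ to any $y\in\Omega_\varepsilon$. As long as $\|F-q\|<\delta$, the path stays in one component of $F^{-1}(O)$, hence in $W_\delta$. By \eqref{eq:gradient}, $F$ moves by less than $\delta/2$ on this part of the path. So $\|F-q\|$ never reaches $\delta$, and $\Omega_\varepsilon\subset W_\delta$.

\smallskip
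\emph{Step 3: extension.}
The same paths now give $\|F(x)-F(y)\|\le5K\|x-y\|^{1/2}$ on $\Omega_{\varepsilon/3}$. Thus $F$ extends continuously to the sphere near $p$, with $F(p)=q$. Its boundary values form a continuous CR map into $X\cap\p\B^N$. Near $q$ this is a real-analytic strictly pseudoconvex hypersurface in the $n$-dimensional manifold $X$. By Theorem~\ref{thm:DP}, $F$ extends holomorphically near $p$, with values in $X$. By Lemma~\ref{lem:immersion}, the extension is locally biholomorphic at $p$.
\end{proof}

\subsection{Following a ruling to the sphere}

\begin{proposition}\label{prop:extension}
Suppose that $F=\Phi\circ\chi$ near $z^0\in\Omega$, where $\Phi$ is a ruled chart and $\chi$ is a local biholomorphism with $\chi(z^0)=0$. Then there are $p\in\Sigma$ and $t_*\in\C$ such that $\Phi$ is an immersion at $(0,t_*)$, and $F$ extends to a biholomorphism from a neighborhood of $p$ onto the image under $\Phi$ of a neighborhood of $(0,t_*)$, with $F(p)=\Phi(0,t_*)$.
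\end{proposition}

\begin{proof}
Some $n\times n$ minor $J(t)$ of $D\Phi(0,t)$ is a polynomial with $J(0)\ne0$. When $J(t)\ne0$, the germ of $\Phi$ at $(0,t)$ parametrizes a germ $X_t$ of an $n$-dimensional submanifold.

Let $\ell=\Phi(0,\C)$, and let $\Lambda$ be an irreducible component of $F^{-1}(\ell)$ containing the curve germ $t\mapsto\chi^{-1}(0,t)$. The function
\[
t(z)=\langle F(z)-a(0),b(0)\rangle/\|b(0)\|^2
\]
is bounded and holomorphic on $\Omega$, and $F(z)=\Phi(0,t(z))$ on $\Lambda$. The set $\Lambda'=\{z\in\Lambda:J(t(z))\ne0\}$ contains $z^0$, and it is connected because $\Lambda$ is irreducible.

We claim that, for every $z\in\Lambda'$, the germ of $F$ at $z$ takes values in $X_{t(z)}$. Given $z^*\in\Lambda'$, represent $X_{t(z^*)}$ by the image $X$ of a small neighborhood of $(0,t(z^*))$. This image is the zero set of a holomorphic map on an open set $O\subset\C^N$. Choose a connected neighborhood $U^*$ of $z^*$ with $F(U^*)\subset O$. For all $z\in\Lambda'$ near $z^*$, the manifold $X$ also represents $X_{t(z)}$, so the claim at $z$ is equivalent to $F(U^*)\subset X$. Hence the claim holds on an open and closed subset of $\Lambda'$. It holds at $z^0$, and therefore on all of $\Lambda'$.

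Apply Lemma~\ref{lem:max} to $g=J\circ t$. After passing to a subsequence, we obtain $z^j\in\Lambda'$ with $z^j\to p\in\Sigma$ and $t(z^j)\to t_*$, where $J(t_*)\ne0$. Then $F(z^j)$ converges to $q=\Phi(0,t_*)$, which lies on $\p\B^N$ by \eqref{eq:localproper}. The line $\ell$ contains the interior point $F(z^0)$, so it is transverse to the sphere at $q$. Hence so is $X_{t_*}$. By the claim, $F$ maps a neighborhood of $z^j$ into a fixed representative of $X_{t_*}$ for all large $j$. Proposition~\ref{prop:criterion} now applies.
\end{proof}

\section{Spherical boundaries, focal points, and the vertex}\label{sec:vertex}

Assume now that the chart in Proposition~\ref{prop:extension} is developable. Replacing $a$ by $a+t_*b$ preserves \eqref{eq:developable}, so we may take $t_*=0$. Thus $F$ maps a neighborhood of $p$ biholomorphically onto the image $X$ of a small polydisc under $\Phi$. It maps the sphere onto $M=X\cap\p\B^N$. Put
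\[
\hat a=(1,a),\qquad \hat b=(0,b),\qquad L_s=\Span\{\hat a,\hat b\},\qquad
T_s=L_s+\Span\{\p_1\hat a,\dots,\p_{n-1}\hat a\}.
\]
Then $\PP(T_s)$ is the projective tangent space of $X$ along the ruling $\PP(L_s)$, and first derivatives of sections of $L$ lie in $T$.

For small $s$ the ruling meets $\B^N$. Hence $L_s$ and $T_s$ are nondegenerate, with positive definite orthogonal complements. The rulings are also transverse to the sphere, so the projection $s:M\to\C^{n-1}$ is a submersion. The goal of this section is the following local result.

\begin{proposition}\label{prop:vertex}
There is a nonzero vector $e\in\cV$ which lies in $T_s$ for all $s$.
\end{proposition}

\subsection{The Gauss equation}

Put $P=(1,F)$. By Lemma~\ref{lem:immersion}, $\|F\|^2-1$ is $\|z\|^2-1$ times a positive real-analytic function near $p$. Polarization gives, for $z,w$ near $p$,
\begin{equation}\label{eq:polarized}
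h(P(z),P(w))=(\langle z,w\rangle-1)\,Q(z,\overline w),\qquad Q(z,\overline w)\ne0.
\end{equation}

Let $Y$ be a lift to $\cV$ of a local parametrization of $X$. The second fundamental form is the symmetric bilinear map $\II$ on $T/\C Y$ for which $\II(\p_\xi Y,\p_\eta Y)$ is the $T^\perp$-component of $\p_\xi\p_\eta Y$. A change of parametrization or lift multiplies it by a nonzero scalar. We need a form of the CR Gauss equation; see \cite{We79,Hu99,EHZ04}.

\begin{lemma}\label{lem:gauss}
Let $[Y]\in M$. If $x,y\in T\cap Y^\perp$ and $h(x,y)=0$, then $h(\II(x,x),\II(y,y))=0$.
\end{lemma}

\begin{proof}
Take $Y=P(z)$, and denote derivatives by subscripts. By Lemma~\ref{lem:immersion}, $T\cap P^\perp=\C P\oplus DP(z^\perp)$, and $DP$ is conformal on $z^\perp$. We may therefore assume $x=P_\xi$ and $y=P_\eta$, where $z,\xi,\eta$ are mutually orthogonal.

For every $\zeta$ orthogonal to $z$ and $\xi$, equation \eqref{eq:polarized} gives $h(P(z+\mu\xi),P(z+\nu\zeta))=0$ for small $\mu,\nu\in\C$. Hence $P_{\xi\xi}$ is orthogonal to $P$, $P_\zeta$ and $P_{\zeta\zeta}$. It follows that the $T$-component of $P_{\xi\xi}$ lies in $\Span\{P,P_\xi\}$. Likewise, that of $P_{\eta\eta}$ lies in $\Span\{P,P_\eta\}$. These two components are orthogonal. Since $h(P_{\xi\xi},P_{\eta\eta})=0$, so are the $T^\perp$-components.
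\end{proof}

\subsection{The focal point of a ruling}

Each ruling meets $M$ in an arc. By differentiating the Gauss equation along this arc, we show that the focal points of the ruling all coincide.

\begin{lemma}\label{lem:focal}
Suppose that $T_s$ is not constant. Then there is a holomorphic function $\kappa(s)$ such that $\varphi=\hat b-\kappa\hat a$ satisfies $\p_j\varphi\in L$ for all $j$.
\end{lemma}

\begin{proof}
Let $A_0,A_1$ be a local holomorphic frame of $L$ such that the $\p_jA_0$ form a basis of $T/L$. Define a holomorphic $(n-1)\times(n-1)$ matrix $C$ by
\begin{equation}\label{eq:C}
\p_\xi A_1\equiv\p_{C\xi}A_0\pmod L,\qquad\xi\in\C^{n-1}.
\end{equation}
We must show that $C$ is scalar for the frame $\hat a,\hat b$. This is trivial for $n=2$, so let $n\ge3$. Whether $C(s)$ is scalar does not depend on the frame: it means that the linear map $L_s\to\operatorname{Hom}(\C^{n-1},T_s/L_s)$ given by differentiating sections has nonzero kernel.

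The vanishing of $\II$ is a holomorphic condition, and $\II\not\equiv0$ on $X$ since $T_s$ is not constant. So $\II\ne0$ on a nonempty open subset of $M$, which projects onto an open set of parameters $s$. By the identity theorem, it suffices to treat these parameters.

Fix such an $s$ and a point $[A_0]\in M$ on its ruling at which $\II\ne0$. Choose a null vector $A_1\in L_s$ with $h(A_0,A_1)=i$, and extend $A_0,A_1$ to a holomorphic frame of $L$. Then $Y=A_0+tA_1$ lifts a local parametrization of $X$. For our fixed $s$, the point $[Y]$ lies in $M$ when $t$ is small and real.

Let $\alpha(\xi,\eta)$ be the $T_s^\perp$-component of $\p_\xi\p_\eta A_0$. Differentiating \eqref{eq:C} shows that the $T_s^\perp$-component of $\p_\eta\p_\xi A_1$ is $\alpha(C\xi,\eta)$. Thus
\begin{equation}\label{eq:symmetric}
\alpha(C\xi,\eta)=\alpha(\xi,C\eta).
\end{equation}
Identify $\C^{n-1}$ with $E=T_s\cap L_s^\perp$ by sending $\xi$ to the $E$-component of $\p_\xi A_0$. The form $h$ is positive definite on $E$ and on $T_s^\perp$, where we write it as $\langle\cdot,\cdot\rangle$.

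The form $\II_t$ at $A_0+tA_1$ vanishes when one argument lies in $L_s$. Since $\p_\xi Y\equiv(I+tC)\xi$ modulo $L_s$, we obtain
\[
\II_t(x,x)=\alpha\bigl(x,(I+tC)^{-1}x\bigr),\qquad x\in E.
\]
In particular, $\alpha\ne0$. As $E\subset Y^\perp$, Lemma~\ref{lem:gauss} applies for all small real $t$. Taking the value and the derivative at $t=0$, we find that for orthogonal $x,y\in E$,
\begin{align}
\langle\alpha(x,x),\alpha(y,y)\rangle&=0,\label{eq:G0}\\
\langle\alpha(x,Cx),\alpha(y,y)\rangle+\langle\alpha(x,x),\alpha(y,Cy)\rangle&=0.\label{eq:G1}
\end{align}
Because $\dim E\ge2$, the polynomial $\langle x,y\rangle$ in $(x,\overline y)$ is irreducible. So \eqref{eq:G0} gives an endomorphism $S$ of $E$ with
\begin{equation}\label{eq:S}
\langle\alpha(x,x),\alpha(y,y)\rangle=\langle x,y\rangle\langle Sx,y\rangle\qquad\text{for all }x,y\in E.
\end{equation}
Taking $y=x$ shows that $S$ is positive semidefinite and nonzero. Substitute $e^{tC}x$ and $e^{tC}y$ in \eqref{eq:S}, and differentiate in real $t$ at $0$. By \eqref{eq:G1},
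\[
\langle(C+C^*)x,y\rangle\,\langle Sx,y\rangle=0\qquad\text{whenever }\langle x,y\rangle=0.
\]
By irreducibility again, either $S$ or $C+C^*$ is scalar.

Suppose that $S=\rho I$ with $\rho>0$. Polarizing \eqref{eq:S} in $x$ gives $\langle\alpha(x,x'),\alpha(y,y)\rangle=\rho\langle x,y\rangle\langle x',y\rangle$. Then \eqref{eq:symmetric} yields $\langle Cx,y\rangle\langle x',y\rangle=\langle x,y\rangle\langle Cx',y\rangle$. Taking $x'=y\perp x$, we see that every nonzero $x$ is an eigenvector of $C$. So $C$ is scalar.

Suppose instead that $C+C^*$ is scalar. Then $C$ is normal and has an orthonormal eigenbasis $\epsilon_1,\dots,\epsilon_{n-1}$. For $j\ne k$, the coefficients of $x_jx_k\overline{y_j}\,\overline{y_k}$ in \eqref{eq:S} give
\[
4\|\alpha(\epsilon_j,\epsilon_k)\|^2=S_{jj}+S_{kk}.
\]
By \eqref{eq:symmetric}, the left side vanishes when the two eigenvalues differ. If $C$ were not scalar, every $j$ would have such a partner $k$. All diagonal entries of $S$ would then vanish, forcing $S=0$, a contradiction.
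\end{proof}

\subsection{Exclusion of tangent surfaces}

For $n=2$ the focal point $[\varphi]$ might move along a curve, with $X$ as its tangent surface. The Gauss equation is vacuous in this dimension. We use instead the differential equation of the Segre curves, a tool due to Segre \cite{Se31} and Cartan \cite{Ca33}.

\begin{lemma}\label{lem:tangent}
Let $n=2$. Suppose that, near a point $y_0=[Y(s_0,t_0)]$ of $M$, the surface $X$ is parametrized by $Y(s,t)=\varphi'(s)+t\varphi(s)$, where $\varphi,\varphi'$ is a frame of $L$. Then $\varphi'''(s_0)$ lies in $T_{s_0}=\Span\{\varphi,\varphi',\varphi''\}(s_0)$.
\end{lemma}

\begin{proof}
For $(\sigma,\tau)$ near $(\overline{s_0},\overline{t_0})$, put $y=Y(\overline\sigma,\overline\tau)$ and $k(s)=h(\varphi(s),y)$. The orthogonal complement of the null vector $Y(s_0,t_0)$ in $L_{s_0}$ is its own span, so $k\ne0$ for all parameters under consideration. The curve $\{h(Y,y)=0\}$ in $X$ is therefore the graph $t=-k'(s)/k(s)$.

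By \eqref{eq:polarized}, this curve is a straight line in the source coordinates $z=z(s,t)$. So the first and second derivatives of $s\mapsto z(s,t(s))$ are dependent:
\[
\det\bigl(z_s+z_tt',\ z_{ss}+2z_{st}t'+z_{tt}(t')^2+z_tt''\bigr)=0.
\]
As $\det(z_s,z_t)\ne0$, this expresses $t''$ as a polynomial of degree at most three in $t'$, with coefficients holomorphic in $(s,t)$. Put $p_j=k^{(j)}(s_0)/k(s_0)$. At $s_0$ we have
\[
t=-p_1,\qquad t'=p_1^2-p_2,\qquad t''=-p_3+3p_1p_2-2p_1^3.
\]
Hence there are holomorphic functions $d_j$ of one variable such that, for all $(\sigma,\tau)$ as above,
\begin{equation}\label{eq:cubic}
p_3=\sum_{j=0}^3d_j(p_1)\,p_2^j.
\end{equation}

The functions $\Gamma_j(\sigma)=h(\varphi^{(j)}(s_0),\varphi(\overline\sigma))$ are holomorphic, and $k^{(j)}(s_0)=\Gamma_j'+\tau\Gamma_j$. The Wronskian of $\Gamma_0,\Gamma_1,\Gamma_2$ at $\overline{s_0}$ is the Gram determinant of a basis of $T_{s_0}$, so these three functions are linearly independent. On a suitable small disc near $\overline{s_0}$, we can thus use $x=\Gamma_1/\Gamma_0$ as a coordinate and write
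\[
(\Gamma_0,\Gamma_1,\Gamma_2,\Gamma_3)=\Gamma_0\cdot\bigl(1,x,g_2(x),g_3(x)\bigr),\qquad \Gamma_0\ne0,\quad g_2''\ne0.
\]
Put $u=p_1$. Then
\[
u-x=\frac{\Gamma_0\,dx/d\sigma}{\Gamma_0'+\tau\Gamma_0}\ne0,\qquad
p_j=g_j(x)+(u-x)g_j'(x)\quad(j=2,3).
\]
In particular, $(x,u)$ can be used as local coordinates in place of $(\sigma,\tau)$.

In these coordinates let $\mathcal D=\bigl((u-x)g_2''\bigr)^{-1}\p/\p x$. We have $\mathcal Dp_1=0$, $\mathcal Dp_2=1$ and $\mathcal Dp_3=\beta$, where $\beta(x)=g_3''/g_2''$. Applying $\mathcal D^4$ to \eqref{eq:cubic} gives $\mathcal D^3\beta=0$. On the other hand, direct differentiation gives
\[
\mathcal D^3\beta=\frac{3\beta'(x)}{g_2''(x)^3\,(u-x)^5}+\frac{r_4(x)}{(u-x)^4}+\frac{r_3(x)}{(u-x)^3}
\]
for some functions $r_3,r_4$ of $x$ alone. Since $u$ is independent of $x$, it follows that $\beta$ is constant. Thus $\Gamma_3=\beta\Gamma_2+\beta_1\Gamma_1+\beta_0\Gamma_0$ with constant coefficients, first on the small disc and then identically.

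This says that $\nu=(\varphi'''-\beta\varphi''-\beta_1\varphi'-\beta_0\varphi)(s_0)$ is orthogonal to $\varphi(s)$ for all $s$ near $s_0$, and hence to every derivative of $\varphi$ at $s_0$. So $\nu\in T_{s_0}^\perp$ and $h(\nu,\nu)=0$. As $T_{s_0}^\perp$ is positive definite, $\nu=0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:vertex}]
We may assume that $T_s$ is not constant. Take $\varphi$ from Lemma~\ref{lem:focal} and write $\p_j\varphi=\lambda_j\varphi+\mu_j\hat a$. If all $\mu_j$ vanish identically, then $[\varphi]$ is constant and we can take $e=\varphi(0)$.

Equality of mixed derivatives gives $\mu_j\p_k\hat a\equiv\mu_k\p_j\hat a$ modulo $L$. The $\p_j\hat a$ are independent modulo $L$, so for $n\ge3$ all $\mu_j$ vanish.

Let $n=2$ and suppose that $\mu_1\not\equiv0$. Where $\mu_1\ne0$, the pair $\varphi,\varphi'$ is a frame of $L$. For small $t$, the point $[\hat a+t\hat b]$ differs from $[\varphi]$, so it has the form $[\varphi'+\tilde t\varphi]$. Lemma~\ref{lem:tangent} therefore gives $\varphi'''\in\Span\{\varphi,\varphi',\varphi''\}=T_s$ on an open set of parameters. Then $T_s$ is constant, a contradiction.
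\end{proof}

\section{Symmetry reduction and the complete classification}\label{sec:classification}

In the first three subsections, $F:\B^n\to\B^N$ is proper and has degenerate Gauss map. By Lemmas~\ref{lem:max} and~\ref{lem:rulings} and Proposition~\ref{prop:extension}, Section~\ref{sec:vertex} applies near some $p\in\p\B^n$. Let $e$ be given by Proposition~\ref{prop:vertex}. We call $[e]$ the \emph{vertex}, and use it to construct symmetries of $F$. For rigidity results based on symmetries under boundary regularity assumptions, see \cite{DX17,HPS26}.

\subsection{The one-parameter symmetry}

The operator $\Xi Y=i\,h(Y,e)\,e$ is skew-adjoint for $h$. Let $\tau_\zeta$, $\zeta\in\C$, be the projective transformation induced by $\exp(\zeta\Xi)$. For real $\zeta$ it is an automorphism of $\B^N$. The generator $\xi'$ of this flow is tangent to $X$, because $e\in T_s$.

The pullback of $\xi'$ under $F$ is thus a holomorphic vector field near $p$ whose real flow preserves $\p\B^n$. By the infinitesimal form of the Poincar\'e--Alexander theorem \cite{Al74,CM74}, every such germ extends to the generator $\xi$ of a one-parameter subgroup of $\operatorname{Aut}(\B^n)$. Let $\sigma_\zeta$ be the complex flow of $\xi$ on $\PP^n$. It is induced by $\exp(\zeta\Theta)$ for some $\Theta\in\mathfrak{su}(n,1)$. The identity theorem gives $DF(\xi)=\xi'\circ F$ on $\B^n$.

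After a target automorphism and a rescaling of $e$, there are three cases:
\begin{enumerate}
\item[(I)] $h(e,e)<0$, and $\tau_\zeta(w)=e^{i\zeta}w$;
\item[(II)] $h(e,e)>0$, and $\tau_\zeta(w_1,w')=(e^{i\zeta}w_1,w')$;
\item[(III)] $h(e,e)=0$, and $\tau_\zeta(w_1,w')=(w_1+\zeta,w')$ in the Siegel model $\HH^N$.
\end{enumerate}
In each case, for $z\in\B^n$, the set $\Pi_z=\{\zeta:\tau_\zeta F(z)\in\B^N\}$ is a half-plane or all of $\C$, and it contains $\{\Im\zeta\ge0\}$.

\begin{lemma}\label{lem:flow}
For $z\in\B^n$ and $\zeta\in\Pi_z$, we have $\sigma_\zeta z\in\B^n$ and $F(\sigma_\zeta z)=\tau_\zeta F(z)$. In cases \textup{(I)} and \textup{(II)}, after a source automorphism,
\[
\sigma_\zeta z=(e^{ia_1\zeta}z_1,\dots,e^{ia_n\zeta}z_n)\qquad\text{with all }a_j\ge0.
\]
\end{lemma}

\begin{proof}
Let $\Pi'$ be the component of $\{\zeta\in\Pi_z:\sigma_\zeta z\in\B^n\}$ containing $0$. The stated identity holds near $0$, hence on $\Pi'$. If $\zeta_j\in\Pi'$ converge to $\zeta\in\Pi_z$, then $F(\sigma_{\zeta_j}z)$ converges in $\B^N$, so $\sigma_\zeta z\in\B^n$ by properness. Therefore $\Pi'=\Pi_z$.

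In cases (I) and (II), $\|F\|$ is constant on the real orbits of $\sigma$. By properness, these orbits are bounded in the complex hyperbolic metric. The circumcenter of one of them is a common fixed point. Moving it to $0$ makes the real flow unitary, and we diagonalize it. Finally, $a_j\ge0$ because $\sigma_\zeta(\B^n)\subset\B^n$ for $\Im\zeta\ge0$.
\end{proof}

We also recall a standard fact about homogeneous maps \cite{Ru84}. Suppose that $F=\sum c_\alpha z^\alpha$ satisfies
\begin{equation}\label{eq:norm}
\|F(z)\|^2=\|z\|^{2m}.
\end{equation}
Comparing coefficients shows that $c_\alpha=0$ for $|\alpha|\ne m$, and that the remaining $c_\alpha$ are orthogonal with $\|c_\alpha\|^2=m!/\alpha!$. Hence $\binom{n+m-1}{m}\le N$, and a unitary map carries $F$ to $V_m\oplus0$.

\subsection{Vertex inside the ball}

\begin{proposition}\label{prop:inside}
In case \textup{(I)}, $F$ is equivalent to $V_m\oplus0$ for some $m\ge1$.
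\end{proposition}

\begin{proof}
Write $F=\sum c_\alpha z^\alpha$. By Lemma~\ref{lem:flow}, $c_\alpha=0$ unless $\sum a_j\alpha_j=1$. A proper map is nonconstant on each coordinate axis. So for each $j$ some power $z_j^{m_j}$ occurs in $F$, and $a_j=1/m_j$. In particular, $F$ is a polynomial.

Average the identity $\|F\|^2=1$ on the sphere over the diagonal torus. With $x_j=|z_j|^2$, this gives
\[
\sum_\alpha\|c_\alpha\|^2x^\alpha=1\qquad\text{when }x_1+\dots+x_n=1.
\]
Suppose that $m_j>m_k$. Set $x_j=x$, $x_k=1-x$, and the other variables equal to $0$. The surviving terms satisfy $\alpha_j/m_j+\alpha_k/m_k=1$, so they have degree $\alpha_j+\alpha_k<m_j$ unless $\alpha_k=0$. The term $x^{m_j}$ cannot cancel, a contradiction.

Hence all $m_j$ have the same value $m$, and $F$ is homogeneous of degree $m$. Since $\|F\|=1$ on the sphere, \eqref{eq:norm} holds.
\end{proof}

\subsection{Vertex outside the ball or on the sphere}

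\begin{proposition}\label{prop:outside}
In cases \textup{(II)} and \textup{(III)}, $F$ is equivalent to $V_1\oplus0$.
\end{proposition}

\begin{proof}
\emph{Case} (II). Write $F=(F_1,F')$. We have $F_1\not\equiv0$, since otherwise $e\in T_s\subset e^\perp$. Also $F_1(0)=0$, because $\sigma_\zeta$ fixes $0$. A target automorphism fixing $e$ then gives $F(0)=0$.

By Lemma~\ref{lem:flow}, the monomials in $F_1$ satisfy $\sum a_j\alpha_j=1$, and those in $F'$ satisfy $\sum a_j\alpha_j=0$. So some $a_j$ is positive, and $F'$ is independent of every $z_j$ with $a_j>0$. As $F$ has generic rank $n$, exactly one $a_j$ is positive, say $a_1$. Thus
\[
F(z_1,z')=\bigl(z_1^m\,k(z'),\,F'(z')\bigr)
\]
for an integer $m\ge1$, with $k$ and $F'$ holomorphic on $\B^{n-1}$. Letting $|z_1|^2\to1-\|z'\|^2$ gives
\[
|k(z')|^2(1-\|z'\|^2)^m=1-\|F'(z')\|^2.
\]
Since $F'(0)=0$, the terms free of $\overline{z'}$ give $k\,\overline{k(0)}=1$. So $k$ is a unimodular constant, and $\|F'\|^2=1-(1-\|z'\|^2)^m$. The part of bidegree $(2,2)$ is a squared norm on the left and $-\binom m2\|z'\|^4$ on the right. Hence $m=1$, and \eqref{eq:norm} holds with $m=1$.

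\smallskip
\emph{Case} (III). Use the Siegel model in the target. Fix $z\in\B^n$ and write $F(z)=(y_1,y')$, so that $\Pi_z=\{\Im\zeta>\|y'\|^2-\Im y_1\}$. The function
\[
r(w)=w_1-y_1-2i\langle w'-y',y'\rangle
\]
satisfies $\Im r(w)>\|w'-y'\|^2+\|y'\|^2-\Im y_1$ on $\HH^N$, so it maps $\HH^N$ into $\Pi_z$. By Lemma~\ref{lem:flow}, $r(F(\sigma_\zeta z))=\zeta$ on $\Pi_z$. Thus the orbit map $\Pi_z\to\B^n$ has a holomorphic left inverse.

If a holomorphic map $\psi$ from the unit disc to $\B^n$ has a holomorphic left inverse and $\psi(0)=0$, the Schwarz lemma gives $\|\psi(\zeta)\|=|\zeta|$, so $\psi$ is linear. It follows that $\zeta\mapsto\sigma_\zeta z$ is the restriction of a projective isomorphism from $\PP^1$ onto a line. The flow preserves this line and has exactly one fixed point on it. Hence $\Theta$ has a single eigenvalue $\lambda$ on the corresponding plane in $\C^{n+1}$, and $(\Theta-\lambda)^2(1,z)=0$.

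The negative cone is not a finite union of subsets of proper subspaces. So $(\Theta-\lambda)^2=0$ for some eigenvalue $\lambda$, and $\lambda=0$ because $\Theta$ is traceless. The image of the nonzero skew-adjoint operator $\Theta$ is then isotropic, hence a null line. Therefore $\Theta=\pm i\,h(\cdot,e_0)\,e_0$ for a null vector $e_0$, where $h$ now denotes the form on $\C^{n+1}$. In a suitable Siegel model of the source, $\sigma_\zeta(z_1,z')=(z_1\pm\zeta,z')$. The sign is positive by Lemma~\ref{lem:flow}.

Consequently $F(z_1,z')=(z_1+k(z'),F'(z'))$ with $k$ and $F'$ entire, and properness gives
\[
\|z'\|^2+\Im k(z')=\|F'(z')\|^2.
\]
After a Heisenberg translation of the target, which preserves this form, we have $k(0)=0$ and $F'(0)=0$. The terms free of $\overline{z'}$ now give $k=0$. Thus $\|F'(z')\|=\|z'\|$, so $F'$ is a linear isometry, and $F$ is equivalent to the linear embedding.
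\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If the Gauss map is degenerate, Propositions~\ref{prop:inside} and~\ref{prop:outside} show that $F$ is equivalent to some $V_m\oplus0$. Conversely, homogeneity gives $D^2V_m(z,\xi)=(m-1)DV_m(\xi)$ at the point $z$, so \eqref{eq:kernel} holds with $v=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ruled}]
Choose $c$ so that $\Omega$ contains the point $z^0$ at which a ruled chart is given. By Proposition~\ref{prop:extension}, $F$ extends holomorphically across a boundary point. By Theorem~\ref{thm:Fo}, it is rational.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
After a unitary change of coordinates, $\Omega\cup\Sigma\subset U$ for $c$ close to $1$. Lemmas~\ref{lem:max} and~\ref{lem:rulings} and Proposition~\ref{prop:extension} show that $F$ extends holomorphically across a point of $\Sigma$. By Theorem~\ref{thm:Fo} and the connectedness of $U\cap\B^n$, $F$ is the restriction of a proper map $\B^n\to\B^N$. The minors of \eqref{eq:minors} vanish identically for this map, so Theorem~\ref{thm:main} applies.
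\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:CR}]
(a) By Lewy's extension theorem, $f$ extends to a holomorphic map $F$ on a connected inner neighborhood of $\Sigma$, of class $C^2$ up to $\Sigma$. By the maximum principle, $F$ takes values in $\B^N$. It has rank $n$ on $\Sigma$ by Lemma~\ref{lem:immersion}.

As in \cite[Proposition 2.5]{HYY}, a nonzero real tangent vector in $\ker d\gamma_f$, viewed as a vector in $\C^n$, satisfies \eqref{eq:kernel}. The $n\times n$ minors of \eqref{eq:minors} thus vanish on a subset of $\Sigma$ of positive measure. They are holomorphic and continuous up to $\Sigma$, so they vanish identically by boundary uniqueness. Theorem~\ref{thm:local} applies.

(b) By the Hartogs--Bochner theorem, $f$ extends to a proper holomorphic map $F$ of class $C^1$ on the closed ball. In Pl\"ucker coordinates, $\gamma_F=[\p_1F\wedge\dots\wedge\p_nF]$ is meromorphic on $\B^n$. By Lemma~\ref{lem:immersion}, it is continuous on a neighborhood of the sphere in $\overline{\B^n}$.

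Suppose that $\gamma_F$ has rank $n$ at some point. Almost every projective subspace of codimension $n+1$ misses the image of $\gamma_f$, since that image has zero $(2n+2)$-dimensional measure. Composing $\gamma_F$ with a general linear projection therefore gives a meromorphic map $\psi:\B^n\dashrightarrow\PP^n$ of generic rank $n$, again continuous near the sphere. The compact set $E=\psi(\p\B^n)$ has zero $(2n-1)$-dimensional measure. Such a set has connected complement and is removable for bounded holomorphic functions \cite[Appendix]{Ch89}.

The graph of $\psi$ in $\B^n\times\PP^n$ projects properly over $\PP^n\setminus E$. By Remmert's theorem, this projection is onto $\PP^n\setminus E$ and is a finite covering outside a proper analytic subset. The elementary symmetric functions of the values of $z_1$ on the sheets are bounded and holomorphic. They extend to $\PP^n$, so they are constant. Then $z_1$ takes only finitely many values on a nonempty open subset of $\B^n$, which is impossible. Hence $\gamma_F$ is degenerate, and Theorem~\ref{thm:main} applies.
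\end{proof}

\end{document}
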